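\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\bq}{/\!/}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\spann}{span}

\begin{document}
\title{Positively curved biquotients of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a simply connected biquotient of sufficiently large dimension with a positively curved torus invariant metric is diffeomorphic to a sphere or to a complex or quaternionic projective space. The compact Lie group is arbitrary, and bi-invariant metrics are included. This solves Eschenburg's classification problem in all but finitely many dimensions. The same conclusion holds for positive $k$-th intermediate Ricci curvature, for each fixed~$k$.
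\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group. A closed subgroup $U\subset G\times G$ acts on $G$ by $(u_L,u_R)\cdot g=u_Lgu_R^{-1}$. If this action is free modulo its kernel, the orbit space $G\bq U$ is a manifold, called a \emph{biquotient}. A left-invariant metric on $G$ is \emph{torus invariant} if it is also right-invariant under a maximal torus. If $U$ preserves such a metric, the induced metric on $G\bq U$ is called torus invariant as well. The most important examples are the \emph{normal biquotients}, for which the metric of $G$ is bi-invariant, see~\cite{W02}.

Biquotients are the classical source of manifolds of positive sectional curvature. The homogeneous ones were classified by Berger, Wallach, Aloff and Wallach, and B\'erard-Bergery, see~\cite{WZ}. Above dimension $24$ they are covered by symmetric spaces of rank one. Inhomogeneous examples were found by Eschenburg~\cite{E82,E84} in dimensions $6$ and $7$, and by Bazaikin~\cite{Ba} in dimension~$13$.

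The classification of biquotients with a positively curved torus invariant metric was begun by Eschenburg in 1984~\cite{E84}. He carried it out in even dimensions when $G$ is simple, and in odd dimensions when $G$ is semisimple of rank two. Bock treated further odd-dimensional cases, in which all of $U$ except a factor of rank one acts on one side of~$G$. We refer to~\cite{Z09} for an account of both works. The case where $G$ is not simple is described as wide open in Ziller's survey~\cite{Z07}. Our first result solves the problem in large dimensions, of either parity and with no assumption on $G$ or~$U$.

\begin{maintheorem}\label{th:A}
There is a number $n_0$ with the following property. If a biquotient $G\bq U$ of dimension at least $n_0$ has a torus invariant metric of positive sectional curvature, then its universal cover is diffeomorphic to a sphere, a complex projective space or a quaternionic projective space. Conversely, each of these spaces is a positively curved normal biquotient.
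\end{maintheorem}

In topological questions one can discard the simple factors of $G$ on which $U$ acts transitively, as in the work of Totaro~\cite{T} and of Kapovitch and Ziller~\cite{KZ}. This changes the metric, so it is not available here. For instance, if $U\subset L\subset G\times G$, then $(G\times L)\bq(L\times U)$ is again the manifold $G\bq U$, and its normal metrics are Cheeger deformations of the original ones. The construction can be iterated along any chain of subgroups, and such deformations are what produces positive curvature on the examples of Eschenburg and Bazaikin. Theorem~\ref{th:A} shows that they produce no new simply connected example in large dimensions.

The proof works under a weaker curvature condition. A manifold of dimension greater than $k$ has $\Ric_k>0$ if $\sum_{j=1}^k\sec(x,y_j)>0$ for all orthonormal vectors $x,y_1,\dots,y_k$.

\begin{maintheorem}\label{th:B}
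For every $k\ge1$ there is a number $n(k)$ with the following property. If a biquotient of dimension at least $n(k)$ has a torus invariant metric with $\Ric_k>0$, then its universal cover is diffeomorphic to a sphere, a complex projective space or a quaternionic projective space.
\end{maintheorem}

For homogeneous metrics, results of this kind come from work of Wilking~\cite[Remark~3, p.~666]{W06}, and the normal homogeneous spaces with $\Ric_2>0$ have recently been classified in~\cite{DDGR}. In Theorem~\ref{th:B} the quotient is not assumed to have any isometries.

We have not tried to estimate $n_0$, and the classification remains open in the finitely many dimensions below it. Our results concern the metrics described above only. They do not exclude other positively curved metrics on the same manifolds, such as the perturbations introduced by Brendle and Hung~\cite{BH}.

The proof has two parts. If $G$ has a simple factor of large rank, we record in a graph how the large simple factors of $U$ are embedded in those of~$G$. Paths in this graph yield planes of zero curvature, unless the graph has a special shape which makes $G\bq U$ a linear quotient of a sphere. If the simple factors have bounded rank, we use rational homotopy and a theorem of Robertson and Seymour to show that $U$ is transitive on the product of all but a bounded number of them.

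Section~\ref{sec:pre} contains the criterion for zero curvature and some facts about classical Lie algebras. In Section~\ref{sec:pencils} we construct commuting elements in a single classical factor. The two parts of the proof are carried out in Sections~\ref{sec:large} and~\ref{sec:bounded}, and they are combined in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

Throughout, $k\ge1$ is fixed. Dimensions are real unless otherwise stated.

\subsection{Presentations}\label{subsec:pres}
By a \emph{presentation} of a Riemannian manifold $M$ we mean the following data:
\begin{itemize}
\item a group $G=T\times\prod_iG_i$ with a torus invariant metric, where $T$ is a torus and the $G_i$ are compact, simple and simply connected;
\item a product $U$ of a torus and compact simply connected simple groups $U_a$;
\item a homomorphism $(\pi^L,\pi^R)\colon U\to G\times K$, where $K$ is the identity component of the group of those elements of $G$ whose right translations are isometries.
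\end{itemize}
We require that every element of $U$ with a fixed point in $G$ acts trivially, and that $M$ is isometric to $G\bq U$. A presentation is \emph{minimal} if the number of factors $G_i$ is as small as possible.

Every biquotient with a torus invariant metric has a finite Riemannian cover with a presentation. Indeed, pass to finite covers of $G$ and of the identity component of~$U$. An element with a fixed point then acts as a deck transformation, and hence trivially.

From now on, $M$ has $\Ric_k>0$ and is given by a minimal presentation. For a set $J$ of indices we write $G_J=\prod_{i\in J}G_i$. Let $\g z$ be the center of $\g k$. We let $\widehat U=U\times\exp\g z$ act on $G$, the second factor acting by right translations, and we extend $\pi^L$ and $\pi^R$ accordingly. This action need not be free.

\begin{lemma}\label{lem:trans}
If $\widehat U$ is transitive on $G_J$, then $U$ is transitive on $T\times G_J$.
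\end{lemma}

\begin{proof}
The orbits of $\prod_aU_a$ are the fibers of a fibration of $G_J$ over a torus. Since $G_J$ is simply connected, $\prod_aU_a$ is transitive on it. This group acts trivially on $T$, so it remains to see that $U$ is transitive on~$T$. The projection of $G$ to the torus $T/U$ is surjective on fundamental groups and factors through~$M$. By Myers' theorem $\pi_1(M)$ is finite, so $T/U$ is a point.
\end{proof}

\subsection{Planes of zero curvature}
Fix a bi-invariant inner product $Q$ on $\g g$ and write the metric as $Q(\Lambda^{-1}\cdot,\cdot)$. The symmetric operator $\Lambda$ commutes with $\Ad K$. By Schur's lemma it is scalar on each root space of $\g g$, for any maximal torus of~$K$. Hence it is also scalar on each simple ideal of~$\g k$. It follows that $\Lambda$ preserves each summand of $\g z^\perp=\bigoplus_i(\g g_i\cap\g z^\perp)$.

We call $\xi\in\g g$ \emph{normal} at $g\in G$ if
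\begin{equation}\label{eq:normal}
Q(\Ad_g\xi,\pi^LA)-Q(\xi,\pi^RA)=0\qquad\text{for all }A\in\widehat{\g u}.
\end{equation}
This means that the left translate of $\Lambda\xi$ is orthogonal to the $\widehat U$-orbit through~$g$. A normal element lies in $\g z^\perp$, so it is a sum of components $\xi_i\in\g g_i\cap\g z^\perp$. Its \emph{support} is the set of those $i$ with $\xi_i\neq0$. If $\widehat U$ is not transitive on $G_J$, then at every point of $G$ there is a non-zero normal element with support in~$J$.

The next lemma is a variant of Eschenburg's criteria, see~\cite[\S3]{Z09}.

\begin{lemma}\label{lem:flat}
Let $\xi,\eta$ be linearly independent and normal at~$g$. Assume that $\xi$ and $\Lambda\xi$ commute with $\eta$ and $\Lambda\eta$, and that $Q([\xi,\Lambda\xi],\Lambda[\eta,\Lambda\eta])=0$. Then $\Lambda\xi$ and $\Lambda\eta$ project to a plane of zero curvature in~$M$.
\end{lemma}

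\begin{proof}
Regard $X=\Lambda\xi$ and $Y=\Lambda\eta$ as left-invariant fields. The Koszul formula reads $2\nabla_XY=[X,Y]+\Lambda([X,\eta]+[Y,\xi])$. Thus $\nabla_XY=\nabla_YX=0$, and
\[
\langle R(X,Y)Y,X\rangle=-\langle\nabla_XX,\nabla_YY\rangle=-Q([X,\xi],\Lambda[Y,\eta])=0.
\]
If $\omega$ is the one-form dual to the action field of $A\in\g u$, then
\[
d\omega_g(X,Y)=Q(\Ad_g^{-1}\pi^LA,[X,\eta]-[Y,\xi])-\omega_g([X,Y])=0.
\]
So the O'Neill tensor of $G\to M$ vanishes on $(X,Y)$ at~$g$.
\end{proof}

\begin{corollary}\label{cor:flat}
Let $\mathcal N$ be a $k$-dimensional space of normal elements at $g$, and let $\xi\notin\mathcal N$ be normal at~$g$. Then neither of the following can hold:
\begin{enumerate}[i)]
\item The support of $\xi$ is disjoint from the supports of the elements of $\mathcal N$.
\item $[\xi,\Lambda\xi]=0$, and both $\xi$ and $\Lambda\xi$ commute with $\mathcal N+\Lambda\mathcal N$.
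\end{enumerate}
\end{corollary}

\begin{proof}
In both cases Lemma~\ref{lem:flat} applies to $\xi$ and every non-zero $\eta\in\mathcal N$, which contradicts $\Ric_k>0$. In case~i) we use that $[\eta,\Lambda\eta]\perp\g z$, because $\Lambda\ad_Z$ is skew-symmetric for $Z\in\g z$. Hence $\Lambda[\eta,\Lambda\eta]$ has no component outside the support of~$\eta$.
\end{proof}

\subsection{Classical Lie algebras}\label{subsec:classical}
Until the end of Section~\ref{sec:large}, \emph{classical} means of type $\g{so}_n$, $\g{su}_n$ or $\g{sp}_n$ and of rank at least~$9$. We regard the natural module $V$ as a real Euclidean space and call $\dim V$ the \emph{size} of the algebra. The commuting algebra $\F$ of $V$ is $\R$, $\C$ or $\HH$, respectively. Every other non-trivial irreducible real module has dimension at least $2\dim V$.

Unit vectors are called \emph{$\F$-orthonormal} if the $\F$-lines they span are mutually orthogonal. For $\F$-orthonormal $e,v$, let $e\wedge v$ be the $\F$-linear map with $e\mapsto v$ and $v\mapsto-e$ which vanishes on $(\F e+\F v)^\perp$. We extend this notation to real multiples of $e$ and~$v$. On each classical factor $\g g_i$ we normalize $Q$ so that
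\[
Q(e\wedge v,A)=\langle Ae,v\rangle\qquad\text{for }A\in\g g_i.
\]

The subalgebra $\g k\cap\g g_i$ has maximal rank. By~\cite{BS}, $V$ is an orthogonal sum of $\F$-subspaces $B$, the \emph{blocks}, such that $\g k\cap\g g_i=\g g_i\cap\bigoplus_B\g k_B$. Here each $\g k_B$ is of one of three kinds:
\begin{enumerate}[(1)]
\item the algebra of all skew-symmetric $\F$-linear endomorphisms of $B$;
\item $\F=\R$, and $\g k_B$ is the unitary algebra of a complex structure on $B$;
\item $\F=\HH$, $B=\HH^m$ and $\g k_B=\g u_m$.
\end{enumerate}
A block of kind (1) or (2) and of dimension at least $40$ is called \emph{natural}. Its commuting algebra $\F'$ is $\F$ in case (1) and $\C$ in case (2).

A maximal torus of $K$ splits $V$ into invariant $\F$-lines if $\F\ne\R$, and into invariant planes and at most one line if $\F=\R$. In the real case, let $I$ be a rotation by $\pi/2$ in each plane and zero on the line. If $e$ and $v$ lie in different summands, then each of $e\wedge v\pm Ie\wedge Iv$ lies in a root space. Hence
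\begin{equation}\label{eq:span}
\Lambda(e\wedge v)\in\spann_\R\{e\wedge v,\ Ie\wedge Iv\}.
\end{equation}

\section{Pencils in classical Lie algebras}\label{sec:pencils}

In this section we construct the elements from which planes of zero curvature will be assembled. Put $b=16(k+1)$.

\begin{definition}
A \emph{pencil} in $V$ is a tuple $(e;v_1,\dots,v_k)$ of $\F$-orthonormal vectors. It is \emph{orthogonal to} a Lie algebra $\g l$ acting on $V$ if $\langle Ae,v_j\rangle=0$ for all $A\in\g l$ and all~$j$. A family of pencils is \emph{orthonormal} if all of its vectors together are $\F$-orthonormal.

Let $V$ be the natural module of a classical factor~$\g g_i$. An orthonormal family in $V$ is \emph{adapted} if there is an $\F$-linear endomorphism $I$ of $V$ with these properties: the spaces $\F x$ and $\F Ix$, where $x$ runs over the vectors of the family, are all mutually orthogonal, and \eqref{eq:span} holds for each pair $(e,v_j)$ in each pencil.
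\end{definition}

In an adapted family, $e\wedge v_j$ commutes with $\Lambda(e\wedge v_j)$. Both commute with the corresponding elements of every other pencil of the family, since they act on orthogonal subspaces.

\begin{lemma}\label{lem:adapted}
Let $B$ be a natural block, let $W\subset B$ be an $\F'$-subspace, and let $E$ be its orthogonal complement in~$V$. Then $E$ contains $\lceil\dim E/\dim\F'\rceil$ $\F$-orthonormal vectors $f_1,f_2,\dots$ with the following property. Every $\F'$-orthonormal family of pencils in $W$ is adapted, and it remains so if the first vectors $e$ of some of the pencils are replaced by distinct vectors~$f_s$.
\end{lemma}

\begin{proof}
Suppose that $\F'=\F$. We show that $I=0$ works. For $e,v\in B$, the element $e\wedge v$ lies in the simple ideal $[\g k_B,\g k_B]$ of $\g k$, so it is an eigenvector of~$\Lambda$. The space $B^\perp\wedge B\cong\operatorname{Hom}_\F(B^\perp,B)$ is a sum of root spaces, so $\Lambda$ preserves it. By Schur's lemma for $[\g k_B,\g k_B]$, the operator $\Lambda$ acts there by composition with a symmetric $\F$-linear endomorphism of $B^\perp$. Let the $f_s$ consist of an $\F$-orthonormal eigenbasis of this endomorphism and an $\F$-orthonormal basis of $E\cap B$.

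Suppose that $\F=\R$ and $\F'=\C$. Split $E\cap B$ into orthogonal complex lines, and split $B^\perp$ according to a maximal torus of~$K$. Choose one unit vector $f_s$ in each of the resulting summands of~$E$. Given the family in $W$, there is a maximal torus of $K$ whose summands include these, as well as the complex lines spanned by the vectors of the family. The claim follows from~\eqref{eq:span}.
\end{proof}

\begin{lemma}\label{lem:orbits}
There is a number $n_1$, depending only on $k$, with the following property. Let a compact connected Lie group $L$ act by $\F$-linear isometries on a Euclidean $\F$-space $V$ of dimension $n\ge n_1$. Then either there is an orthonormal family of four pencils orthogonal to $\g l$, or some classical simple ideal of $\g l$ of size greater than $n-b$ acts non-trivially on~$V$.
\end{lemma}

\begin{proof}
We assume that $n$ is large in terms of~$b$. For the first alternative it suffices to find $\F$-orthonormal vectors $e^1,\dots,e^4$ with $\dim(\g l\,e^s)\le n-b$. The remaining $4k$ vectors can then be chosen one at a time, because the $\F$-span of the vectors already chosen has dimension less than~$b$.

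If an invariant $\F$-subspace has dimension between $16$ and $n-b$, we choose the $e^s$ in it. Otherwise there is an $\F$-irreducible summand $W$ with $\dim W>n-b$. We will choose the $e^s$ in $W$, so we replace $L$ by its image in $\s O(W)$. We may assume that $\dim L>n-b$.

The module $W\otimes_\R\C$ is a sum of copies of an irreducible complex module $Z$ and of its dual. Hence the center of $L$ has dimension at most one, and the semisimple rank of $L$ is large. Choose four linearly independent weights in the Weyl orbit of the highest weight of~$Z$. Let $e^1,\dots,e^4$ be the normalized real parts of corresponding weight vectors. They are $\F$-orthonormal, since $\F$ preserves the real weight spaces. Moreover, $\dim(\g l\,e^s)\le2m+1$, where $m$ is the complex dimension of the orbit of the highest weight line.

The module $Z$ is a tensor product of modules for the simple ideals and the center of~$\g l$. Let $Z_1$ be a factor of largest complex dimension $d_1$, belonging to the ideal $\g l_1$, and write $\dim_\C Z=d_1d_2\le n$. Then $m\le m_1+d_2-1$, where $m_1\le d_1-1$ is the analogue of $m$ for~$Z_1$. We have $d_1\ge3$, since otherwise $\dim L\le3\log_2n+1$. If $d_2\ge3$, then
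\[
2m+1\le2(d_1+d_2)-3\le 2n/3+3\le n-b,
\]
and we are done.

Let $d_2\le2$. The ideal complementary to $\g l_1$ has dimension at most $4$, so $\dim\g l_1>n-b-4\ge d_1-b-4$. Thus $\g l_1$ is classical of large rank~$r$. By Weyl's dimension formula, up to duality $Z_1$ is the natural complex module, the adjoint module, or the non-trivial component of the symmetric or exterior square of the natural module. Indeed, all other non-trivial irreducible modules have complex dimension at least $\binom{r+1}3$. If $Z_1$ is not the natural module or its dual, then $n\ge d_1\ge r^2/2$ and $m_1\le4r$, so again $2m+1\le n-b$.

In the remaining case, $W$ is a sum of copies of the natural real module $W_1$ of~$\g l_1$. If $W=W_1$, the second alternative holds. Otherwise we choose new $\F$-orthonormal vectors $e^s$ in $W_1$, which is possible since $\dim W_1>12$. They satisfy $\dim(\g l\,e^s)\le n/2+4\le n-b$.
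\end{proof}

\begin{proposition}\label{prop:free}
Let $G_i$ be a classical factor of size $n\ge n_1+3b$, and let $L\to G_i$ be a homomorphism from a compact connected Lie group. Assume that it is trivial on all classical simple ideals of $\g l$ of size greater than $n-2b$. Then there is an orthonormal family of four pencils orthogonal to~$\g l$. If the image of $L$ lies in $K$, the family can be chosen to be adapted.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:orbits}. Let the image of $L$ lie in~$K$, and choose coordinates in $V$ in which a maximal torus of $K\cap G_i$ is the standard one.

Suppose that the blocks can be divided into two groups, each of total dimension at least~$b$. Choose the vectors $e$ in the first group and the vectors $v_j$ in the second. We take standard basis vectors, all lying in different summands for the torus. These pencils are orthogonal to~$\g k$. The family is adapted by~\eqref{eq:span} if $\F=\R$. If $\F\neq\R$, each $e\wedge v_j$ lies in a root space, so $I=0$ works.

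Otherwise some block $B$ has dimension greater than $n-b$. If $B$ is natural, we apply Lemma~\ref{lem:orbits} to the $\F'$-space $B$ and then Lemma~\ref{lem:adapted} with $W=B$. If $B=\C^m\oplus\mathbf j\,\C^m$ is of kind (3), we take the $e$ among the standard basis vectors, and the $v_j$ among the multiples by $\mathbf j\in\HH$ of further standard basis vectors. Then $\g k\,e\subset\C^m$ is orthogonal to $v_j$, and each $e\wedge v_j$ again lies in a root space.
\end{proof}

\section{Biquotients with a simple factor of large rank}\label{sec:large}

In this section we assume that $G$ has a classical factor, and that the largest size $N$ of such a factor satisfies
\[
N\ge N_0:=2n_1+8b.
\]

We define a graph. Its \emph{vertices} are the classical factors $U_a$ of size greater than $N/2$, with natural modules $W_a$ and commuting algebras~$\F_a$. Its \emph{edges} are the classical factors $G_i$ of size greater than $N/2$, with natural modules $V_i$ and commuting algebras~$\F_i$. Each edge has a left and a right \emph{end}, at which $\widehat{\g u}$ acts on $V_i$ through $\pi^L$ and $\pi^R$, respectively. An end is \emph{attached} to the vertex $a$ if $\g u_a$ acts non-trivially there. An end need not be attached to any vertex.

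By \S\ref{subsec:classical}, a vertex maps trivially to every factor of $G$ which is not an edge. Moreover, at an end of $i$ attached to $a$ we may identify
\[
V_i=W_a\oplus E,
\]
where $\g u_a$ acts trivially on~$E$. Both $\F_i$ and the ideal of $\widehat{\g u}$ complementary to $\g u_a$ commute with~$\g u_a$. So they preserve this decomposition and act on $W_a$ through~$\F_a$. In particular $\F_i\subset\F_a$, and no end is attached to two vertices. We call the end a \emph{jump} if $\F_i\ne\F_a$.

At an attached right end, $W_a$ lies in a block. This block is not of kind (3), for such a block is a sum of two isomorphic real submodules. Hence it is natural and $\F'\subset\F_a$, so Lemma~\ref{lem:adapted} applies with $W=W_a$.

We give each end a number of \emph{slots}. An attached end has $\lceil\dim E/\dim\F_a\rceil$ slots. An unattached end has four slots if its edge has size at least $3N/4$, and none otherwise.

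A \emph{path} is a non-empty sequence of distinct edges, each traversed from one end to the other, such that each edge is left and the next one entered through ends attached to the same vertex. Thus a path begins and finishes at ends, rather than at vertices. It \emph{joins} two slots if they belong to its first and its last end, respectively.

\begin{proposition}\label{prop:rules}
The graph contains none of the following:
\begin{enumerate}[i)]
\item a cycle, where loops count as cycles;
\item two paths which join four distinct slots in pairs;
\item four paths which begin at the same jump and finish at four distinct slots.
\end{enumerate}
Furthermore, if a path joins two slots, then at some point of $G$ there is a $k$-dimensional space of normal elements supported on the edges of this path.
\end{proposition}

\begin{proof}
The paths are allowed to overlap. In case i) we use two paths, both running once around the cycle. For each vertex $a$, fix an $\F_a$-orthonormal family of four pencils $p_a^1,\dots,p_a^4$ in~$W_a$. To every end traversed by the $s$-th path we assign a pencil in the corresponding~$V_i$, as follows.
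\begin{itemize}
\item If the path continues there through the vertex $a$, we take $p_a^s$.
\item If the path stops there at a slot, and the end is attached to $a$, we take $p_a^s$ with its first vector replaced by a unit vector in~$E$. Different slots receive $\F_i$-orthonormal vectors. At a right end we use the vectors given by Lemma~\ref{lem:adapted}.
\item If the path stops there at a slot, and the end is unattached, we take the $s$-th pencil given by Proposition~\ref{prop:free} for $L=\widehat U$. That proposition applies because $3N/4\ge n_1+3b$ and $3N/4-2b\ge N/2$.
\item At the jump in case iii) we take $p_a^1$, $qp_a^1$, $p_a^3$, $qp_a^3$ for $s=1,2,3,4$. Here $q\in\F_a$ is a unit element orthogonal to~$\F_i$. If the jump is a right end with $\F'\ne\F_i$, we let $q$ be the complex structure of the block.
\end{itemize}
The pencils at each end form an $\F_i$-orthonormal family, with fewer vectors than the dimension of $V_i$ over~$\F_i$. So there is $g_i\in G_i$ which maps the family at the right end to the family at the left end. We choose the remaining components of $g\in G$ arbitrarily.

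For $c\in\R^k$ define $\zeta^s(c)\in\g g$ as follows. Let $i$ be an edge of the $s$-th path, and let $(e;v_1,\dots,v_k)$ be the pencil of this path at the right end of~$i$. The $i$-th component of $\zeta^s(c)$ is $\pm\, e\wedge\sum_jc_jv_j$, with the positive sign if the path runs from right to left. All other components are zero.

For $\xi=\zeta^s(c)$, the left-hand side of~\eqref{eq:normal} is a sum of terms $\pm\langle Ae,\sum_jc_jv_j\rangle$, one for each end traversed by the path. The sign is negative where the path enters an edge and positive where it leaves it. For a pencil which is $\F_a$-orthonormal in $W_a$, the term depends only on the $\g u_a$-component of~$A$, since the complementary ideal acts through~$\F_a$. Therefore the two terms at a vertex through which the path continues cancel. The terms at slots vanish. Finally, the pencils $p_a^s$ and $qp_a^s$ give equal terms. This proves the last assertion of the proposition. It also shows that, with $c^0=(1,0,\dots,0)$, the following elements and spaces are normal at~$g$:
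\begin{align*}
\xi&=\zeta^1(c^0), & \mathcal N&=\zeta^2(\R^k) &&\text{in cases i) and ii)},\\
\xi&=\zeta^1(c^0)-\zeta^2(c^0), & \mathcal N&=(\zeta^3-\zeta^4)(\R^k) &&\text{in case iii)}.
\end{align*}
We have $\dim\mathcal N=k$ and $\xi\notin\mathcal N$.

We claim that condition ii) of Corollary~\ref{cor:flat} holds, which is the desired contradiction. This can be checked in each factor separately, and it holds whenever the family at the right end is adapted. By Lemma~\ref{lem:adapted} and Proposition~\ref{prop:free}, only the jump in case iii) remains, when it is a right end. There the components of $\xi$ and of the elements of $\mathcal N$ have the form $\pm(e\wedge v-qe\wedge qv)$. Such an element lies in a simple ideal of $\g k$ if $\F'=\F_i$, and in a root space for some maximal torus of $K$ otherwise. In both cases $\Lambda$ multiplies it by a scalar. As the components of $\xi$ and of $\mathcal N$ act on orthogonal subspaces, the claim follows.
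\end{proof}

Let $\Gamma$ be the connected component of an edge of size~$N$. By Proposition~\ref{prop:rules} it is a tree, possibly with unattached ends. Let $\varepsilon$ be an end of an edge $i$ of~$\Gamma$, and write $\bar\varepsilon$ for the other end of~$i$. The \emph{branch} of $\varepsilon$ consists of $i$ and all vertices and edges which are reached from $i$ through~$\varepsilon$. Its \emph{outer ends} are $\varepsilon$ and, for each other edge of the branch, the end farther from~$i$. Let $c(\varepsilon)$ be the total number of slots at the outer ends.

As one moves outwards in a branch, the size does not decrease from a vertex to the next edge. From an edge to the next vertex, it decreases by at most four times the number of slots at the end between them.

\begin{lemma}\label{lem:branch}
Let $\varepsilon$ be an end of an edge $i$ of\/ $\Gamma$.
\begin{enumerate}[i)]
\item If $c(\varepsilon)\ge4$, then $c(\bar\varepsilon)\le1$ and no outer end of the branch of $\bar\varepsilon$ is a jump.
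\item If $i$ has size at least $3N/4$, then $c(\varepsilon)>0$ or some outer end of the branch of $\varepsilon$ is a jump.
\item If $i$ has size $N$, then $c(\varepsilon)\ge4$ or $c(\bar\varepsilon)\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a path from each outer end of the branch of $\bar\varepsilon$ to each outer end of the branch of~$\varepsilon$. So i) follows from Proposition~\ref{prop:rules}.

Suppose that ii) fails. Then all edges of the branch have size at least $3N/4$. Each outer end is therefore attached, with $E=0$ and without a jump, so it maps its vertex group isomorphically onto its edge group. Let $J$ be the set of edges of the branch. Working outwards from $i$, we see that the product of the vertex groups of the branch is transitive on~$G_J$. It acts trivially on all other factors of~$G$. Hence $M$ is isometric to $(G/G_J)\bq U$, where $G/G_J$ has the quotient metric. This metric is torus invariant, and every element of $U$ with a fixed point in $G/G_J$ acts trivially on it. This contradicts the minimality of the presentation.

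Suppose that iii) fails. Then all edges of $\Gamma$ have size at least $N-12\ge3N/4$, and so all ends of $\Gamma$ are attached. For each vertex $a$ of $\Gamma$, choose a homomorphism $\s{Sp}_1\to U_a$ for which $W_a$ is the sum of the standard four-dimensional module and a trivial module. Together they define $\rho\colon\s{Sp}_1\to U$. At both ends of any edge $j$ of $\Gamma$, the resulting $\F_j$-linear representation on $V_j$ is the sum of the standard module and a non-zero trivial module. So $\pi^L\rho$ and $\pi^R\rho$ are conjugate in~$G_j$. Both are trivial in the factors outside~$\Gamma$. Thus $\rho(\s{Sp}_1)$ has a fixed point in $G$ and must act trivially. This is impossible, since $\pi^L\rho$ is not central.
\end{proof}

\begin{theorem}\label{th:large}
The manifold $M$ is diffeomorphic to $\mathrm S^{N-1}/H$, where $H$ is a closed subgroup of\/ $\s O_N$ acting freely on the unit sphere.
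\end{theorem}

\begin{proof}
\emph{Step 1: an edge which gives a sphere.} Take an edge of $\Gamma$ of size~$N$. By Lemma~\ref{lem:branch}, its ends can be named so that $c(\varepsilon)\ge4$ and $c(\bar\varepsilon)=1$, and no outer end of the branch of $\bar\varepsilon$ is a jump. Let $i_0$ be the edge carrying the slot counted by $c(\bar\varepsilon)$. Denote the end with this slot by $\bar\varepsilon_0$ and the other end by~$\varepsilon_0$. Then $i_0$ has size $N$, and $c(\varepsilon_0)\ge c(\varepsilon)\ge4$.

The end $\bar\varepsilon_0$ has exactly one slot. So it is attached to a vertex $a_0$, with $\F_{a_0}=\F_{i_0}$, and its space $E$ is an $\F_{i_0}$-line. Any other edge at $a_0$ would have size at least $N-4$, and its outer end would contradict Lemma~\ref{lem:branch}~ii). Hence $U_{a_0}$ acts on $G$ only through the end~$\bar\varepsilon_0$.

\emph{Step 2: the path to the next slot.} We construct a path $i_0,\dots,i_l$ of edges of size $N$, which enters $i_j$ at $\bar\varepsilon_j$ and leaves it at an end $\varepsilon_j$ with $c(\varepsilon_j)\ge4$. If $\varepsilon_j$ has a slot, we stop and put $l=j$. Otherwise $\varepsilon_j$ is attached to a vertex $a_{j+1}$ of size~$N$. The other edges at $a_{j+1}$ have size $N$, and the values of $c$ at their outer ends add up to $c(\varepsilon_j)$.

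Only one of these values is non-zero. Indeed, otherwise we could join two slots lying in different branches by a path through $a_{j+1}$, and join a third slot to the one at~$\bar\varepsilon_0$. This is excluded by Proposition~\ref{prop:rules}~ii). So there is an edge $i_{j+1}$ at $a_{j+1}$ whose outer end $\varepsilon_{j+1}$ satisfies $c(\varepsilon_{j+1})\ge4$.

By Lemma~\ref{lem:branch}~i), no outer end of the branch of $\bar\varepsilon_{j+1}$ is a jump. Lemma~\ref{lem:branch}~ii) now shows that there is no third edge at $a_{j+1}$. Moreover, $\bar\varepsilon_{j+1}$ is not a jump and has $E=0$, so it maps $\g u_{a_{j+1}}$ isomorphically onto $\g g_{i_{j+1}}$. Since $\Gamma$ is a finite tree, the construction stops.

\emph{Step 3: the other factors.} The path of Step~2 joins two slots. By Proposition~\ref{prop:rules}, at some point $g$ there is a $k$-dimensional space of normal elements supported on $\{i_0,\dots,i_l\}$. Let $J$ consist of all simple factors of $G$ except~$i_0$, and suppose that $\widehat U$ is not transitive on~$G_J$. Then there is a normal element $\xi\ne0$ at $g$ with $\xi_{i_0}=0$. The ideal $\g u_{a_{j+1}}$ acts only through $\varepsilon_j$ and $\bar\varepsilon_{j+1}$, and at the latter end by an isomorphism. So \eqref{eq:normal} shows that $\xi_{i_j}=0$ implies $\xi_{i_{j+1}}=0$. Hence the support of $\xi$ misses the path, contrary to Corollary~\ref{cor:flat}~i).

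Therefore $U$ is transitive on $T\times G_J$ by Lemma~\ref{lem:trans}. It follows that $M$ is diffeomorphic to $G_{i_0}/U'$, where $U'\subset U$ is the isotropy group of a point of $T\times G_J$.

\emph{Step 4: linearity.} The group $U'$ contains $U_{a_0}$ as a normal subgroup. Let $f$ be a unit vector in the line $E$ of Step~1. We identify $G_{i_0}/U_{a_0}$ with the unit sphere of $V_{i_0}$ by $g\mapsto gf$ if $\bar\varepsilon_0$ is the right end, and by $g\mapsto g^{-1}f$ otherwise. For $u\in U'$, the element $u^{-1}$ acts at $\bar\varepsilon_0$ by sending $f$ to $qf$ for some unit $q\in\F_{i_0}$. So $u$ acts on the sphere by $x\mapsto q\,ux$, where $ux$ denotes the action at the end~$\varepsilon_0$. This map is linear and orthogonal. Let $H$ be the image of $U'$ in $\s O(V_{i_0})$. If $u$ fixes a point of the sphere, then some element of $uU_{a_0}$ fixes a point of $G$ and hence acts trivially. So $H$ acts freely.
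\end{proof}

\section{Biquotients with simple factors of bounded rank}\label{sec:bounded}

In this section we bound $\dim M$ in terms of the dimensions of the $G_i$, regardless of their number. We first express transitivity by linear algebra, following the methods of Onishchik~\cite{O} and Totaro~\cite[\S4]{T}.

For a compact connected Lie group $L$ and $d\ge2$, let $P_d(L)\subset H^{2d-1}(L;\mathbb Q)$ be the space of primitive classes. It is dual to $\pi_{2d-1}(L)\otimes\mathbb Q$ and is the direct sum of the corresponding spaces for the simple factors of~$L$. If $L$ is simple, the numbers $d$ with $P_d(L)\ne0$ are its \emph{degrees}, and the largest one is the Coxeter number $h(L)$, see~\cite[Table~4.2]{T}. For a degree $d$, the space $P_d(L)$ is one-dimensional, except that it is two-dimensional for $L=\s{Spin}_{2d}$ with $d\ge4$ even. We call a degree \emph{high} if $2d>h(L)$.

We need the following result of Onishchik, see~\cite[Lemma~4.3]{T}.

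\begin{theorem}\label{th:oni}
Let $A\to S$ be a non-trivial homomorphism of compact simply connected simple groups. Then $h(A)\le h(S)$. If equality holds, it is an isomorphism or one of the inclusions
\[
\s{Spin}_{2n-1}\subset\s{Spin}_{2n}\ (n\ge4),\qquad \s G_2\subset\s{Spin}_7,\qquad\s G_2\subset\s{Spin}_8,
\]
\[
\s{Sp}_n\subset\s{SU}_{2n}\ (n\ge2),\qquad\s F_4\subset\s E_6.
\]
In these cases it is unique up to automorphisms of $S$, and its image has finite centralizer.
\end{theorem}

Let $L$ act on $G_J$ through a homomorphism $L\to G_J\times G_J$. An orbit map induces $\partial\colon P_d(G_J)\to P_d(L)$, the difference of the maps induced by the left and right homomorphisms. If $\partial$ is injective for all $d$, then the orbit map is non-zero on the top cohomology of $G_J$, so $L$ is transitive. Conversely, let $L$ be transitive and let $L'$ be the identity component of an isotropy group. The even rational homotopy groups of Lie groups vanish, so the homotopy sequence gives exact sequences
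\begin{equation}\label{eq:exact}
0\longrightarrow P_d(G_J)\overset{\partial}{\longrightarrow}P_d(L)\longrightarrow P_d(L')\longrightarrow0.
\end{equation}

It turns out that only the high degrees have to be checked. For one factor, this is essentially contained in~\cite[\S4]{T}.

\begin{proposition}\label{prop:high}
Assume that, for every $d$, the map $\partial$ is injective on the sum of those $P_d(G_i)$, $i\in J$, for which $d$ is a high degree of~$G_i$. Then $L$ is transitive on~$G_J$.
\end{proposition}

\begin{proof}
First let $G_J=S$ be simple and put $h=h(S)$. There is a simple factor $A$ of $L$ such that $\partial\colon P_h(S)\to P_h(A)$ is non-zero. By Theorem~\ref{th:oni}, $h(A)=h$. Suppose that $A$ acts non-trivially on both sides. Then the other factors of $L$ act trivially, and the two homomorphisms differ by an automorphism of~$S$. Automorphisms act trivially on $P_h(S)$, unless $S=\s{SU}_{2n+1}$, in which case they act trivially on $P_{2n}(S)$. So $\partial$ vanishes in a high degree, a contradiction.

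Thus $A$ acts on one side only, and no other factor acts on that side. If $A$ maps onto $S$, we are done. For the first three inclusions in Theorem~\ref{th:oni}, the map $P_d(S)\to P_d(A)$ is injective except for $d=n,4,4$, respectively. These degrees are high, so $\partial$ is injective in all degrees. If $S=\s E_6$, the high degree $9$ requires a second factor of $L$ which has this degree and acts on the other side. It must be $\s E_6$, so it is transitive. If $S=\s{SU}_{2n}$, the high degree $2n-1$ requires in the same way a factor $\s{SU}_{2n}$ or $\s{SU}_{2n-1}$ on the other side. Since $\s{Sp}_n$ is transitive on $\s{SU}_{2n}/\s{SU}_{2n-1}=\mathrm S^{4n-1}$, the group $L$ is again transitive.

In general, choose $i\in J$ with $h(G_i)$ minimal. By the above, $L$ is transitive on~$G_i$. Let $L'$ be the identity component of an isotropy group of this action. If $d$ is a high degree of another factor of $G_J$, then $2d>h(G_i)$. So by~\eqref{eq:exact} the hypothesis holds for the action of $L'$ on $G_{J\setminus\{i\}}$. The result follows by induction.
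\end{proof}

The next lemma allows us to describe $\partial$ in the high degrees by a graph.

\begin{lemma}\label{lem:graphlike}
Let $d$ be a high degree of $G_i$, and let $U\to G_i$ be a homomorphism. Then the induced map $P_d(G_i)\to P_d(U_a)$ is non-zero for at most one~$a$. For this $a$ it is surjective.
\end{lemma}

\begin{proof}
Put $h=h(G_i)$. Suppose that two factors map non-trivially to $G_i$ and have Coxeter numbers $h_1,h_2>h/2$. If $G_i$ is exceptional, the list of Coxeter numbers shows that each of them has more than half the rank of $G_i$, which is impossible. By Theorem~\ref{th:oni}, a non-trivial complex module of the $j$-th factor has complex dimension at least $h_j$, and a non-trivial real module has dimension at least $h_j+1$. An irreducible module on which both factors act non-trivially has dimension at least $h_1h_2$ over its field. For $G_i=\s{SU}_h$ or $\s{Sp}_{h/2}$, the module $\C^h$ therefore gives $h\ge h_1+h_2$. For $G_i=\s{Spin}_n$ with $n\ge7$, we have $h_1,h_2\ge4$, and $\R^n$ gives $h+2\ge n\ge h_1+h_2+2$. Both inequalities are false.

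Surjectivity is clear unless $U_a=\s{Spin}_{2d}$ with $d\ge4$ even. In that case $2d-2\le h<2d$. The only simple group with $h=2d-1$ is $\s{SU}_{2d-1}$, and $\s{Spin}_{2d}$ has no non-trivial homomorphism to it. So $h=2d-2$, and $U_a\to G_i$ is an isomorphism by Theorem~\ref{th:oni}.
\end{proof}

Consider now a finite graph, in which loops, multiple edges and unattached ends are allowed. Assume that each edge $i$ carries a vector space $X_i$ of dimension $1$ or $2$, and each vertex $a$ a vector space $Y_a$ of dimension at most~$2$. Assume also that each end of $i$ attached to $a$ carries a surjective linear map $X_i\to Y_a$. Let $\partial\colon\bigoplus X_i\to\bigoplus Y_a$ be the sum of these maps. We call the elements of its kernel \emph{flows}.

\begin{lemma}\label{lem:flows}
There is a number $C$, depending only on $k$, with the following property. If there are no $k+1$ non-zero flows with pairwise disjoint supports, then the space of flows has dimension at most~$C$.
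\end{lemma}

\begin{proof}
A connected subgraph with $m$ vertices and at least $m+2$ edges between them supports a non-zero flow. To see this, choose a rooted spanning tree, and compare each vertex other than the root with the edge leading from it towards the root. At least three edges are left over, so $\sum\dim X_i>\sum\dim Y_a$. Every graph with a $K_4$-minor contains such a subgraph. Hence our graph has no minor isomorphic to the disjoint union of $k+1$ copies of the complete graph~$K_4$.

This union is planar. Robertson and Seymour proved that the graphs which exclude a given planar minor have bounded tree-width~\cite{RS5}, and hence bounded branch-width~\cite{RS10}. Explicitly, there is $w=w(k)\ge1$ with the following property. The edges can be placed at the leaves of a rooted binary tree so that, for every node $t$, the set $J_t$ of edges below $t$ shares at most $w$ vertices with its complement. For this purpose an edge with an unattached end is treated as a loop, at a new vertex if necessary.

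Let $\mathcal Z(J)$ be the space of flows supported on a set $J$ of edges. We show by induction on $j$ that $\dim\mathcal Z(J)\le4wj$ if $J$ supports no $j+1$ non-zero flows with pairwise disjoint supports. We may assume that $\mathcal Z(J)\ne0$. Choose a lowest node $t$ with $\mathcal Z(J\cap J_t)\ne0$. By induction, $\dim\mathcal Z(J\setminus J_t)\le4w(j-1)$.

If $t$ is a leaf, then $\mathcal Z(J\setminus J_t)$ has codimension at most $2$ in $\mathcal Z(J)$. Otherwise, for $x\in\mathcal Z(J)$ let $x'$ and $x''$ be its restrictions to the edges below the two children of~$t$. Since $\partial x=0$, each of $\partial x'$ and $\partial x''$ is supported on a fixed set of at most $w$ vertices. So the map $x\mapsto(\partial x',\partial x'')$ has rank at most~$4w$. On its kernel $x'$ and $x''$ are flows, and they vanish by the choice of~$t$. Thus the kernel is $\mathcal Z(J\setminus J_t)$. This completes the induction, and $C=4wk$ works.
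\end{proof}

\begin{theorem}\label{th:bounded}
If $\dim G_i\le D$ for all $i$, then $\dim M\le CD^2$.
\end{theorem}

\begin{proof}
Fix~$d$. Form the graph whose vertices are all the $U_a$ and whose edges are the $G_i$ which have $d$ as a high degree. Put $X_i=P_d(G_i)$ and $Y_a=P_d(U_a)$. Attach the left and right ends of the edges according to the non-zero components of $(\pi^L)^*$ and $-(\pi^R)^*$. By Lemma~\ref{lem:graphlike}, this is a graph of the kind considered above.

If a non-zero flow has support $J$, then $\widehat U$ is not transitive on $G_J$ by~\eqref{eq:exact}. So $k+1$ non-zero flows with disjoint supports would give $k+1$ non-zero normal elements with disjoint supports at one point. This contradicts Corollary~\ref{cor:flat}~i). By Lemma~\ref{lem:flows}, the space of flows has dimension at most~$C$. Hence we can delete at most $C$ edges so that the remaining ones support no non-zero flow.

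All degrees of the $G_i$ are at most~$D$. Deleting edges in this way for every $d$, we remove at most $CD$ factors. Let $J$ be the set of the remaining ones. By Proposition~\ref{prop:high} and Lemma~\ref{lem:trans}, $U$ is transitive on $T\times G_J$. Thus $\dim M$ is at most the sum of the dimensions of the deleted factors.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Put $D=N_0^2$ and $n(k)=CD^2+1$. These numbers depend only on~$k$. By \S\ref{subsec:pres}, the given biquotient has a finite Riemannian cover $M$ with a minimal presentation. Since $\dim M\ge n(k)$, Theorem~\ref{th:bounded} shows that some simple factor has dimension greater than~$D$. As $N_0\ge256$, this factor is classical, of size greater than~$N_0$. By Theorem~\ref{th:large}, $M$ is diffeomorphic to $\mathrm S^{N-1}/H$ for a compact group $H$ acting linearly and freely.

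The identity component $H^0$ has rank at most one, since a torus of higher rank has no free linear action on a sphere. If $H^0$ is not trivial, its maximal torus acts freely, so all weights are~$\pm1$. Hence $H^0$ is $\s U_1$ or $\s{Sp}_1$, acting by scalar multiplication. The universal cover $\mathrm S^{N-1}/H^0$ of $M$ is therefore a sphere, a complex projective space or a quaternionic projective space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
The first assertion is Theorem~\ref{th:B} for $k=1$. For the converse, the symmetric metrics on these spaces are normal homogeneous and have positive sectional curvature.
\end{proof}

\end{document}
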